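\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Many-body bounds on the pressure range and energy barrier of
multielectron bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of a multielectron bubble in liquid helium is analyzed for
cavities of arbitrary shape, with the electrons described by the full
many-body Schr\"odinger equation. A bubble of volume $V$ at pressure $p$ is
shown to be stable only if $3pV<7T$, where $T$ is the electron kinetic
energy. Near this limit its energy barrier is at most cubic in $7T-3pV$. For
$N$ electrons in a cavity without necks or sharp tips, $T=O(N^{7/9})$.
Zero-point motion, exchange and correlation can therefore extend the
negative-pressure window of stability at most to a positive pressure of order
$N^{-11/9}$. Any barrier that they create at $p\geq0$ vanishes at least as
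fast as $N^{-1/3}$.
\end{abstract}

\maketitle

A multielectron bubble (MEB) is a cavity in liquid helium held open by the
repulsion of the electrons inside it, which collect in a thin layer along the
wall. MEBs with up to $10^{8}$ electrons form when a charged helium surface
breaks down \cite{Volodin}, and MEBs have also been held in electrodynamic
traps \cite{Vadakkumbatt}. They offer a clean setting for the study of
electrons on a curved surface, provided that they can be kept at rest without
breaking up. In this letter we bound the contribution that the quantum
mechanics of the electrons can make to their stability.

The size of an MEB with $N$ electrons is set by the Coulomb radius
$R_{C}=(q^{2}N^{2}/16\pi\sigma)^{1/3}$ \cite{Shikin}. Here $\sigma$ is the
surface tension, $q^{2}=e^{2}/\varepsilon$, and $\varepsilon$ is the
dielectric constant of helium. Salomaa and Williams \cite{Salomaa} noted that
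the quadrupole ripplon of such a bubble is soft at zero pressure. Tempere,
Silvera and Devreese \cite{TSD} treated the sphere in the harmonic
approximation, and showed that positive pressure destabilizes it while a
window of negative pressures stabilizes it. They later obtained a fission
barrier at $p=0$ by assuming a uniform surface charge \cite{TSD2}. Guo, Jin
and Maris \cite{GJM} found numerically that this barrier disappears when the
charge is free to move. Lenz and Nelson \cite{Lenz} showed that hexatic order
of the electrons stiffens the soft mode. In all these calculations of shape
stability the electrons form a classical sheet of charge. Since the
quadrupole mode is exactly marginal at $p=0$, the neglected kinetic, exchange
and correlation energies could decide the outcome. Guo {\it et al.} expected
their effect to be small, but left it undetermined. These energies are a
small fraction of the total, yet they grow with $N$, so their size alone does
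not exclude a barrier that grows with $N$ as well.

Here we treat the electrons exactly and do not assume a spherical shape. We
show that a stable bubble has a pressure of at most order $N^{-11/9}$, far
below the natural scale $\sigma/R_{C}\propto N^{-2/3}$, and that its barrier
at $p\geq0$ is at most of order $N^{-1/3}$. These two estimates assume that a
ball with radius of order $R_{C}$ can roll along the inside of the wall. We
also give a pressure bound that is independent of $N$. We first derive a
stability criterion and a barrier estimate, valid for every shape, in terms
of the kinetic energy of the electrons. We then bound that kinetic energy.

The cavity is a bounded open region $\Omega$ with a Lipschitz boundary, of
area $S$ and volume $V$. It contains $N\geq2$ electrons with Hamiltonian
\begin{equation}
H=-\frac{\hbar^{2}}{2m}\sum_{i}\nabla_{i}^{2}
+\sum_{i<j}\frac{q^{2}}{|{\bf x}_{i}-{\bf x}_{j}|},
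\label{H}
\end{equation}
acting on antisymmetric wave functions, including spin, that vanish at the
wall. As in Ref.~\cite{TSD}, a single dielectric constant is used and gravity
is neglected. If $E_{0}(\Omega)$ is the lowest eigenvalue of $H$, the energy
of the bubble is
\begin{equation}
{\cal E}(\Omega)=\sigma S+pV+E_{0}(\Omega).
\end{equation}
We write $E_{0}=T+U$, where $T$ and $U$ are the kinetic and Coulomb energies
in a ground state $\Psi$. Thus $U$ includes exchange, correlation and any
crystalline order. We call the bubble {\it stable} if
${\cal E}(A\Omega)\geq{\cal E}(\Omega)$ for all $3\times3$ matrices $A$ near
the identity. Every local minimum in the space of shapes has this property.
The {\it barrier} $B$ is the infimum, over continuous deformations that end
at a lower energy, of the largest excess energy met on the way.

Linear deformations are familiar from the tensor virial theory of liquid
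drops \cite{virial}. They are useful here because the wave function can be
deformed along with the cavity. For $\det A>0$, the normalized state
$(\det A)^{-N/2}\Psi(A^{-1}{\bf x}_{1},\ldots,A^{-1}{\bf x}_{N})$ is
admissible in $A\Omega$. Its total energy is
\begin{align}
F(A)={}&\sigma\det A\int_{\partial\Omega}|A^{-\top}\boldsymbol{\nu}|\,dS
+pV\det A\nonumber\\
&+\sum_{i<j}\Big\langle\frac{q^{2}}{|A({\bf x}_{i}-{\bf x}_{j})|}\Big\rangle
+\frac{\hbar^{2}}{2m}\sum_{i}\|A^{-\top}\nabla_{i}\Psi\|^{2},
\label{F}
\end{align}
where $\boldsymbol{\nu}$ is the outward normal. By the variational principle
${\cal E}(A\Omega)\leq F(A)$, with equality at $A=1$. For a stable bubble the
smooth function $F$ therefore has a local minimum at $A=1$. From here to
Eq.~(\ref{barrier}) we use only this fact, so $\Psi$ may be any state of
finite energy for which it holds. Stationarity under dilations gives the
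virial relation
\begin{equation}
2\sigma S+3pV=U+2T.
\label{vir}
\end{equation}
The quantity that will control stability is
\begin{equation}
\Delta\equiv2\sigma S-U+5T=7T-3pV.
\label{Delta}
\end{equation}

Now stretch the bubble at constant volume along a unit vector ${\bf n}$:
\begin{equation}
A_{t}=e^{t}\,{\bf n}{\bf n}^{\top}+e^{-t/2}(1-{\bf n}{\bf n}^{\top}),
\qquad f_{\bf n}(t)=F(A_{t})-F(1).
\end{equation}
For a unit vector $\boldsymbol{\omega}$, put
$y=({\bf n}\cdot\boldsymbol{\omega})^{2}$ and $D(t)=ye^{2t}+(1-y)e^{-t}$. The
stretch multiplies the area of a surface element with normal
$\boldsymbol{\omega}$ by $D(-t)^{1/2}$. It multiplies the Coulomb energy of a
pair separated along $\boldsymbol{\omega}$ by $D(t)^{-1/2}$, and the kinetic
energy of a Fourier component along $\boldsymbol{\omega}$ by $D(-t)$. The
surface, Coulomb and kinetic terms of $F(A_{t})$ are integrals of these three
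factors against positive weights, of total mass $\sigma S$, $U$ and $T$
respectively.

The derivatives of the factors follow from $\xi=D'/D$, which lies in $[-1,2]$
and obeys $\xi'=(1+\xi)(2-\xi)$. The $j$th derivative of $D^{\pm1/2}$ is
$P_{j}^{\pm}(\xi)D^{\pm1/2}$, where $P_{1}^{\pm}=\pm\xi/2$ and
$P_{j+1}^{\pm}=(1+\xi)(2-\xi)\,dP_{j}^{\pm}/d\xi\pm\xi P_{j}^{\pm}/2$. This
gives
\begin{align}
P_{2}^{+}&=1+\tfrac12\xi-\tfrac14\xi^{2},&
P_{2}^{-}&=-1-\tfrac12\xi+\tfrac34\xi^{2},\nonumber\\
P_{3}^{+}&=1-\tfrac34\xi^{2}+\tfrac38\xi^{3},&
P_{3}^{-}&=-1+3\xi+\tfrac94\xi^{2}-\tfrac{15}{8}\xi^{3},\\
P_{4}^{+}&=-\tfrac52\xi+\tfrac34\xi^{2}+\tfrac94\xi^{3}-\tfrac{15}{16}\xi^{4},&
P_{4}^{-}&=6+\tfrac{25}{2}\xi-\tfrac{45}{4}(\xi^{2}+\xi^{3})
+\tfrac{105}{16}\xi^{4}.\nonumber
\end{align}
Inspection of the extrema of these polynomials on $[-1,2]$ shows that
\begin{equation}
P_{3}^{+}\leq1,\qquad P_{3}^{-}\geq-2,\qquad P_{4}^{+}\leq2,\qquad
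P_{4}^{-}\leq9.
\label{Pbounds}
\end{equation}
For $0\leq t\leq1/20$, both $D(-t)^{1/2}$ and $D(t)^{-1/2}$ are at most
$e^{t/2}<1.03$.

The weights are unknown, but they drop out on averaging over the direction
${\bf n}$. Averaging a second variation in order to find an unstable
direction is the idea behind Earnshaw's theorem and the method of Lawson and
Simons \cite{Lawson}. Whatever $\boldsymbol{\omega}$ is, the average of
$y^{j}$ is $1/(2j+1)$. At $t=0$ we have $\xi=3y-1$, so that
$\overline{\xi}=0$, $\overline{\xi^{2}}=4/5$ and $\overline{\xi^{3}}=16/35$.
Taylor's theorem and (\ref{Pbounds}) then give, for $0\leq t\leq1/20$,
\begin{align}
\overline{D(-t)^{1/2}}&\leq1+\tfrac25t^{2}-\tfrac{2}{21}t^{3}
+1.03\cdot\tfrac{2}{24}t^{4},\nonumber\\
\overline{D(t)^{-1/2}}&\leq1-\tfrac15t^{2}-\tfrac{1}{105}t^{3}
+1.03\cdot\tfrac{9}{24}t^{4},\\
\overline{D(-t)}&=\tfrac13(e^{-2t}+2e^{t})\leq1+t^{2}-\tfrac13t^{3}
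+\tfrac{6}{24}t^{4}.\nonumber
\end{align}
We multiply by $\sigma S$, $U$ and $T$, add, and eliminate
$2\sigma S=U+\Delta-5T$, to obtain
\begin{equation}
\overline{f}(t)\leq\frac{\Delta}{5}t^{2}
-\Big(\frac{2U}{35}+\frac{\Delta+2T}{21}\Big)t^{3}
+\frac{1.03(10U+\Delta)+T}{24}\,t^{4}.
\label{mean}
\end{equation}
If $\Delta\leq0$, the right-hand side is negative for all small $t>0$, and
for each such $t$ some direction ${\bf n}$ lowers the energy. Hence {\it a
stable bubble of any shape satisfies}
\begin{equation}
3pV<7T.
\label{criterion}
\end{equation}
For a classical sphere, $T=0$, the first term of (\ref{mean}) is
$-\frac35pVt^{2}$. This is exactly the $\ell=2$ ripplon potential of
Ref.~\cite{TSD}. In general, the interaction energy does not appear in
(\ref{criterion}) at all, so no ordering of the electrons can stabilize the
bubble beyond what their kinetic energy allows.

The cubic term also limits the barrier. Suppose that $0<\Delta\leq U/120$.
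For $t\leq1/20$, Eq.~(\ref{mean}) implies
$\overline{f}(t)\leq\Delta t^{2}/5-Ut^{3}/29$, which is negative at
$t_{1}=6\Delta/U\leq1/20$. Fix a direction with $f_{\bf n}(t_{1})<0$. By
stationarity $f_{\bf n}(0)=f_{\bf n}'(0)=0$. The third derivative of $D(-t)$
is at least $-8$, and $1.03\,\sigma S+8T\leq1.6(U+\Delta)$ by (\ref{Delta}).
With (\ref{Pbounds}) it follows that on $[0,t_{1}]$
\begin{equation}
f_{\bf n}'''\geq-1.03(\sigma S+2U)-8T\geq-3.7\,U.
\end{equation}
Quadratic interpolation with nodes $0,0,t_{1}$ gives, for some
$s\in[0,t_{1}]$,
\begin{equation}
f_{\bf n}(t)=\frac{t^{2}}{t_{1}^{2}}f_{\bf n}(t_{1})
-\frac{f_{\bf n}'''(s)}{6}\,t^{2}(t_{1}-t)
\leq\frac{3.7\,U}{6}\cdot\frac{4}{27}\,t_{1}^{3}.
\end{equation}
This path ends below the initial energy. Inserting $t_{1}$, we find that
{\it a stable bubble of any shape satisfies}
\begin{equation}
B\leq20\,\frac{(7T-3pV)^{3}}{U^{2}}\qquad\text{whenever }
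7T-3pV\leq\frac{U}{120}.
\label{barrier}
\end{equation}
Bohr and Wheeler \cite{Bohr} found a cubic law for nearly spherical nuclei.
Equation (\ref{barrier}) is an upper bound of the same form for any shape and
any electronic state. For the classical sphere $f_{\bf n}=\overline f$, and
the barrier along the spheroids is $(49/135)\Delta^{3}/U^{2}$ to leading
order. The cube thus cannot be improved with these deformations.

A small barrier would mean little if it led only into a neighboring deep
well. To exclude this, let $p\geq0$ and assume only the virial relation
(\ref{vir}), not stability. Fix $k>1$, put $L=3k$, and suppose that
$T\leq U/(840L^{3})$. Define
\begin{equation}
b=7000\,L^{8}\,T^{3}/U^{2}<U.
\label{b}
\end{equation}
Let ${\cal D}$ be the connected component, containing $A=1$, of the open set
where $\det A>0$ and $F(A)<F(1)+b$. Suppose that the singular values
$\alpha_{1}\geq\alpha_{2}\geq\alpha_{3}$ of every $A\in{\cal D}$ obey
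$\alpha_{1}\leq k\alpha_{3}$. Equation (\ref{vir}) gives $F(1)\leq2U$ and
$\sigma S+pV\geq U/3$, and in particular $F<3U$ on ${\cal D}$. The Coulomb
term of $F$ is at least $U/\alpha_{1}$, so $\alpha_{1}\geq1/3$. If
$\alpha_{3}\geq1$, the surface and pressure terms add up to at least
$\alpha_{3}^{2}U/3$, so $\alpha_{3}\leq3$. All singular values therefore lie
in $[1/L,L]$, and $F$ attains its minimum over the closure of ${\cal D}$ at
some $A_{*}$. Since $F(A_{*})\leq F(1)$, this point belongs to ${\cal D}$ and
is a local minimum of $F$. The deformed state has $T_{*}\leq L^{2}T$ and
$U_{*}\geq U/L$, and hence $0<\Delta_{*}\leq7T_{*}\leq U_{*}/120$. The path
that proved (\ref{barrier}), started at $A_{*}$, raises $F$ by at most
$6860L^{8}T^{3}/U^{2}<b$. It thus stays in ${\cal D}$ and ends below
$F(A_{*})$, which is a contradiction. We conclude that {\it the bubble can be
deformed continuously to the axis ratio $\alpha_{1}/\alpha_{3}=k$ with an
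excess energy less than $b$.}

It remains to bound $T$ in the ground state. For this we need a geometric
length. We say that $\Omega$ has {\it inner radius} $r$ and {\it roughness}
$w<r$ if it lies in a bounded open region $\Omega'$ with the following
property. Every boundary point of $\Omega'$ is on the surface of a ball of
radius $r$ contained in $\Omega'$, and the concentric ball of radius $r-w$ is
contained in $\Omega$. Every smooth cavity, of any topology, has an inner
radius with $w=0$ and $\Omega'=\Omega$. The parameter $w$ allows for small
features such as dimples under individual electrons.

Let ${\bf x}_{1},\ldots,{\bf x}_{N}$ be positions of classical point charges
that minimize the Coulomb energy in the closure of $\Omega'$, and let $U_{0}$
be the minimum. Clearly $U\geq U_{0}$. We first show that these points are
well separated, by a superharmonicity argument of the kind used by Dahlberg
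and later authors \cite{Dahlberg}. Put
$\Phi_{i}({\bf x})=\sum_{j\neq i}|{\bf x}-{\bf x}_{j}|^{-1}$ and
$v_{i}=\Phi_{i}({\bf x}_{i})$. The point ${\bf x}_{i}$ minimizes $\Phi_{i}$
over the closure of $\Omega'$. As $\Phi_{i}$ is harmonic and nonconstant near
${\bf x}_{i}$, this point is on the boundary. Let
${\bf z}_{i}={\bf x}_{i}-r\boldsymbol{\nu}_{i}$, with
$|\boldsymbol{\nu}_{i}|=1$, be the center of its inscribed ball. We have
$\Phi_{i}\geq v_{i}$ on that ball, so the minimum principle gives
\begin{equation}
\Phi_{i}({\bf x})\geq v_{i}\min(1,\,r/|{\bf x}-{\bf z}_{i}|)
\quad\text{for all }{\bf x}.
\label{lower}
\end{equation}
Average this over the sphere of radius $s$ centered at ${\bf x}_{i}$. The
right-hand side has mean $v_{i}(1-s/4r)$ for $s\leq2r$, and mean
$v_{i}r/s\geq v_{i}(1-s/4r)$ for larger $s$. Let $d_{i}$ be the distance from
${\bf x}_{i}$ to its nearest neighbor. That neighbor contributes at most
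$1/s$ to the mean of $\Phi_{i}$. The other terms are superharmonic, and
contribute at most their central value $v_{i}-1/d_{i}$. Thus
$1/d_{i}\leq v_{i}s/4r+1/s$. Choosing $s=2(r/v_{i})^{1/2}$, we get
\begin{equation}
\frac{1}{d_{i}^{2}}\leq\frac{v_{i}}{r},\qquad
\sum_{i}\frac{1}{d_{i}^{2}}\leq\frac{2U_{0}}{q^{2}r}.
\label{sep}
\end{equation}

Next we move the points inward to
${\bf y}_{i}={\bf x}_{i}-\theta r\boldsymbol{\nu}_{i}$, where
$w/r<\theta<1$. Since ${\bf x}_{j}$ is not in the interior of the $i$th ball,
$({\bf x}_{i}-{\bf x}_{j})\cdot\boldsymbol{\nu}_{i}\leq
|{\bf x}_{i}-{\bf x}_{j}|^{2}/2r$. Adding the same inequality with $i$ and
$j$ exchanged gives
$({\bf y}_{i}-{\bf y}_{j})\cdot({\bf x}_{i}-{\bf x}_{j})\geq
(1-\theta)|{\bf x}_{i}-{\bf x}_{j}|^{2}$, and hence
\begin{equation}
|{\bf y}_{i}-{\bf y}_{j}|\geq(1-\theta)|{\bf x}_{i}-{\bf x}_{j}|.
\end{equation}
The balls with centers ${\bf y}_{i}$ and radii
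$\rho_{i}=\min[\theta r-w,\,(1-\theta)d_{i}/2]$ are therefore disjoint, and
they lie in $\Omega$. As a trial state we take the Slater determinant of
their lowest hard-wall orbitals. Disjoint orbitals have no exchange energy.
By Newton's theorem the Coulomb energy is that of point charges at the
${\bf y}_{i}$, and so is at most $U_{0}/(1-\theta)$. The kinetic energy is
$\sum_{i}\pi^{2}\hbar^{2}/2m\rho_{i}^{2}$, which we bound using
$\rho_{i}^{-2}\leq(\theta r-w)^{-2}+4(1-\theta)^{-2}d_{i}^{-2}$ and
(\ref{sep}). With $a_{1}=4\pi^{2}\hbar^{2}/mq^{2}$, the result is
\begin{equation}
T\leq E_{0}-U_{0}\leq
U_{0}\left[\frac{\theta}{1-\theta}+\frac{a_{1}}{(1-\theta)^{2}r}\right]
+\frac{\pi^{2}\hbar^{2}N}{2m(\theta r-w)^{2}}.
\label{T}
\end{equation}

We can now consider large bubbles. Introduce the microscopic length
$a=(\pi^{3}\hbar^{4}/2m^{2}\sigma q^{2})^{1/5}$, fix $c>0$, and take any
cavities with
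\begin{equation}
r\geq cR_{C},\qquad w\leq aN^{1/9}.
\label{class}
\end{equation}
These include the sphere in radial equilibrium at $p=0$. Indeed, for a sphere
of radius $R$, Eq.~(\ref{vir}) and $U\geq q^{2}N(N-1)/4R$ give
$R^{3}\geq R_{C}^{3}/4$. Placing charges at random on one inscribed sphere
shows that $U_{0}\leq q^{2}N^{2}/2r=O(N^{4/3})$. We choose
$\theta r-w=aN^{1/9}$, so that $\theta=O(N^{-5/9})$. The three terms of
(\ref{T}) are then $O(N^{7/9})$, $O(N^{2/3})$ and $O(N^{7/9})$. The volume
$V\geq4\pi(r-w)^{3}/3$ is at least of order $N^{2}$. For $p\geq0$,
Eq.~(\ref{vir}) and the isoperimetric inequality give
$U\geq8\pi\sigma(r-w)^{2}-2T$, which is at least of order $N^{4/3}$. Thus
$T/U=O(N^{-5/9})$ and $T^{3}/U^{2}=O(N^{-1/3})$. Equations (\ref{criterion})
and (\ref{barrier}) now yield our main result: {\it for large $N$, every
stable bubble with $p\geq0$ that satisfies (\ref{class}) has}
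\begin{equation}
p\leq C\,N^{-11/9},\qquad B\leq C'\,N^{-1/3}.
\label{main}
\end{equation}
The constants depend only on $c$, $\sigma$, $q$ and $\hbar^{2}/m$. By
(\ref{b}), any bubble of this class in radial equilibrium at $p\geq0$, stable
or not, can be deformed to any fixed axis ratio at an energy cost
$O(N^{-1/3})$.

For a cavity with a $C^{2}$ boundary and $w=0$, the number of electrons can
be eliminated, and no relation between $r$ and $R_{C}$ is needed. The
principal curvatures are at most $1/r$, and the inward normal segments of
length $r$ are disjoint. Integration along the normals gives $V\geq rS/3$. It
also shows that the surface at distance $s$ outside the cavity has area at
most $(1+s/r)^{2}S$. The function
$\phi=\min\{1,\,2r/[r+{\rm dist}({\bf x},\Omega)]\}$ therefore has
$\int|\nabla\phi|^{2}\leq2S/r$. Following Onsager \cite{Onsager}, we spread
each classical charge over a sphere of radius $r$. This does not increase the
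pair interactions. The resulting number density $\mu$ is supported where
$\phi=1$, and the Cauchy--Schwarz inequality gives
\begin{equation}
N^{2}=\Big(\int\phi\,d\mu\Big)^{2}
\leq\frac{1}{4\pi}\int|\nabla\phi|^{2}
\iint\frac{d\mu\,d\mu'}{|{\bf x}-{\bf x}'|}
\leq\frac{S}{2\pi r}\Big(\frac{2U_{0}}{q^{2}}+\frac{N}{r}\Big).
\end{equation}
Hence $N\leq S/2\pi r^{2}+(SU_{0}/\pi q^{2}r)^{1/2}$. Let $W$ denote either
side of (\ref{vir}). For $p\geq0$ we have $2\sigma S\leq W$ and
$U_{0}\leq W$, so that
\begin{equation}
N\leq\frac{W}{(2\pi\sigma q^{2}r)^{1/2}}
\Big[1+\Big(\frac{a_{2}}{r}\Big)^{3/2}\Big],\qquad
a_{2}=\Big(\frac{q^{2}}{8\pi\sigma}\Big)^{1/3}.
\end{equation}
For $r>a$ we insert this in (\ref{T}) with $\theta=(a/r)^{5/6}$, and obtain
\begin{equation}
\frac{T}{W}\leq\frac{\theta}{1-\theta}+\frac{a_{1}}{(1-\theta)^{2}r}
+\frac{\theta}{2}\Big[1+\Big(\frac{a_{2}}{r}\Big)^{3/2}\Big].
\label{TW}
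\end{equation}
For helium, $\sigma=3.6\times10^{-4}$ J/m$^{2}$ and $\varepsilon=1.0572$,
which give $a=19.7$ \AA, $a_{1}=22.1$ \AA\ and $a_{2}=28.9$ \AA. If
$r\geq1$ $\mu$m, then $\theta<0.0056$ and (\ref{TW}) gives $T\leq2\theta W$.
The criterion (\ref{criterion}) becomes
$3pV(1-14\theta)<28\theta\sigma S\leq84\theta\sigma V/r$. Therefore {\it a
stable smooth bubble of inner radius $r\geq1$ $\mu$m, whatever its shape and
its number of electrons, satisfies}
\begin{equation}
p<31\,\frac{\sigma}{r}\Big(\frac{a}{r}\Big)^{5/6}.
\label{pr}
\end{equation}
The right-hand side is about $62$ Pa for $r=1$ $\mu$m, $0.9$ Pa for
$r=10$ $\mu$m, and $0.013$ Pa for $r=100$ $\mu$m. The second value is the
hydrostatic pressure under less than a millimeter of liquid. For a stable
bubble with $p\geq0$ we also have $\Delta\leq14\theta W$,
$U\geq(1-4\theta)W$ and $W\leq2\sigma S/(1-14\theta)$. When
$r\geq15$ $\mu$m these imply $\Delta\leq U/120$, and (\ref{barrier}) gives
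\begin{equation}
B\leq1.2\times10^{5}\,\sigma S\,(a/r)^{5/2}.
\label{Br}
\end{equation}
For a sphere with $N=10^{6}$ this is about $10^{2}$ eV, against a surface
energy of $1.5\times10^{7}$ eV. The constant is too large to decide whether
such a bubble decays thermally. None of these bounds excludes the bubbles
with six and eight electrons reported in Ref.~\cite{Yadav}, whose size is of
order $a$.

At negative pressure the situation is different. Consider a cavity that
satisfies (\ref{class}) with $w=0$ and is star-shaped about every point of a
ball of radius $r_{1}\geq cR_{C}$. Let ${\cal C}$ be its capacitance.
Sampling the charges from the equilibrium distribution gives
$U_{0}\leq q^{2}N^{2}/2{\cal C}$. Charges spread over spheres of radius $s$
lie in the cavity dilated by $1+s/r_{1}$, so that
$2U_{0}/q^{2}+N/s\geq N^{2}/[(1+s/r_{1}){\cal C}]$. Taking $s=r_{1}N^{-1/2}$
and using (\ref{T}), we find
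\begin{equation}
E_{0}=\frac{q^{2}N^{2}}{2{\cal C}}+O(N^{5/6}).
\label{classical}
\end{equation}
For $-(27/32)^{1/3}<pR_{C}/\sigma<0$, the classical energy
$\sigma S+pV+q^{2}N^{2}/2{\cal C}$ has a spherical equilibrium with positive
spring constants for $\ell=0$ and all $\ell\geq2$ \cite{TSD,GJM}. Fix
$pR_{C}/\sigma$ in this window, and keep any fixed finite set of these modes.
The sphere then lies in a well whose depth is proportional to $N^{4/3}$, and
by (\ref{classical}) this well survives in the many-body theory. The
restriction on the modes matters, since classical conducting drops can always
lower their energy through sufficiently thin protrusions \cite{spikes}.

In summary, for large bubbles without necks or sharp tips, the quantum
mechanics of the electrons cannot replace negative pressure as a means of
stabilization. A fixed negative value of $pR_{C}/\sigma$ within the window
protects the ripplon modes by an energy of order $N^{4/3}$. At $p\geq0$ the
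barrier tends to zero, and above a pressure of order $N^{-11/9}$ there is no
stable state at all. These are upper bounds. We have not shown that the
exponents in (\ref{main}) are attained, nor decided whether a very shallow
minimum exists at $p=0$, and we have followed the deformation to large axis
ratios but not through the breaking of a neck. The results concern the model
(\ref{H}) at zero temperature. Image forces, penetration of the electrons
into the liquid, and the curvature correction to $\sigma$ considered in
Ref.~\cite{GJM} are not included.

\end{document}
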